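# Coherent Taylor expansion without free exponentials: an exact criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ehrhard and Walch proved that a representably Σ-additive category is analytic if its exponential is free at every object. We show that freeness at the tensor unit alone suffices, and that the Taylor expansion is then unique. This condition is also necessary for a Taylor expansion whose $n$-th term is homogeneous of degree $n$. We derive these facts from a more general criterion, which allows signed sums and a representing object that is not a product. As an application, integrable cones are analytic for both of their exponentials, including the stable one, which is not free.

## 1. Previous results and what is new

Let $\mathcal L$ be a model of linear logic with partial countable sums, in which summable sequences are represented by $D=\mathbf 1\mathbin{\&}\mathbf 1\mathbin{\&}\cdots$. Ehrhard and Walch [EW25], building on [Ehr23], showed that analytic Taylor expansions on $\mathcal L$ correspond bijectively to certain $!$-coalgebra structures on $D$, called *analytic coalgebras*. Their main theorem is:

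> Every representably Σ-additive **Lafont** category is representably analytic.

They also proved that the canonical map $!\mathbf 1\to D$ is invertible in a "finitary" analytic category. They asked for an analytic category that is not web based, and suggested the integrable cones of [EG].

There are three later developments.

- Tasson and Walch [TW26] allow signed sums and a representing object that need not be a product. They construct Taylor expansions in web models with multiset exponentials, including Köthe and finiteness spaces.
- Ehrhard and Walch [EW26] replace $\mathbb N$ by a partial monoid $M$ of degrees. Their representable theory requires a coalgebra structure on $\mathbf 1^M$.
- The preprint [F26] gives criteria for an exponential to be free.

To my knowledge, the known existence results either assume that the exponential is free or construct the coalgebra in particular models. My comparison with these three preprints rests on the opening parts of the first two and on excerpts of the third.

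The new results, stated precisely in §2.3, are as follows.

- **Theorem A** gives a necessary and sufficient criterion for an arbitrary exponential to have a homogeneous Taylor expansion, with uniqueness and an explicit formula. It allows signed sums and contains the Lafont theorem.
- **Theorem B** shows that, in the setting of [EW25], the criterion says exactly that $!\mathbf 1$ is cofree. This one condition also gives the coalgebras on $\mathbf 1^M$ for all countable $M$.
- **Theorem C** answers the question on integrable cones. It shows that the new hypothesis is strictly weaker than freeness.
- **Proposition D** shows that without homogeneity, both necessity and uniqueness fail.

## 2. Setting and statements

### 2.1 Coalgebras

Let $\mathcal L$ be a symmetric monoidal category with finite products and a resource (Seely) comonad $(!,\mathrm{der},\mathrm{dig})$. We suppress associators and unitors. Juxtaposition denotes composition, and all comonoids are commutative.

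We use the following standard facts [Mel]. The category $\mathcal L^!$ of coalgebras is cartesian, with product $\otimes$ and terminal object $\mathbf 1$. Hence each coalgebra $(P,\partial_P)$ has exactly one comonoid structure in $\mathcal L^!$, namely
$$c_P=(\mathrm{der}\otimes\mathrm{der})\,c_{!P}\,\partial_P,\qquad u_P=u_{!P}\,\partial_P .$$
Coalgebra morphisms preserve this *induced* comonoid.

For $f:P\to X$, the promotion $f^!={!f}\,\partial_P$ is the unique coalgebra morphism $P\to{!X}$ with $\mathrm{der}\,f^!=f$. For any $g:X\to Y$ and any coalgebra morphism $\varphi$ into $P$,
$$(gf\varphi)^!={!g}\,f^!\,\varphi .$$
We use this rule throughout. A map $\varphi:P\to Q$ is a coalgebra morphism if and only if $\partial_Q\varphi=\varphi^!$.

We say that $!$ is **free at $X$** if, for every comonoid $C$, each map $C\to X$ equals $\mathrm{der}\,\varphi$ for a unique comonoid morphism $\varphi:C\to{!X}$. The Lafont hypothesis is freeness at every $X$.

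For a comonoid $C$, the set $\mathcal L(C,\mathbf 1)$ is a commutative monoid under $a\cdot b=(a\otimes b)c_C$, with unit $u_C$. Powers $a^n$ are always taken in this monoid. Put
$$R={!\mathbf 1},\qquad t=\mathrm{der}_{\mathbf 1}:R\to\mathbf 1,\qquad 1=\mathrm{id}_{\mathbf 1}.$$
Then $t^na^!=a^n$ for every coalgebra $P$ and every $a:P\to\mathbf 1$. One can think of a map $R\to Y$ as a function of one scalar variable $t$.

### 2.2 Sums

We call $\mathcal L$ a **model** if it satisfies the following axioms.

**(S)** Each hom-set has a partial sum on countable families, as in [Hin, TW26].

- A singleton sums to its element.
- If a summable family is partitioned into countably many, possibly empty, blocks, then each block is summable. The block sums are summable, with the same total.
- If $(f_a)$ and $(g_b)$ are summable, so are $(g_bf_a)_{a,b}$ and $(f_a\otimes g_b)_{a,b}$, with sums $(\sum g_b)(\sum f_a)$ and $(\sum f_a)\otimes(\sum g_b)$.

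**(R1)** There are an object $D$ and maps $w_n:\mathbf 1\to D$ such that $h\mapsto(h(X\otimes w_n))_{n\in\mathbb N}$ is a bijection from $\mathcal L(X\otimes D,Y)$ onto the summable sequences of $\mathcal L(X,Y)$.

**(R2)** A countable family $(h_a)$ in $\mathcal L(X\otimes D,Y)$ is summable whenever $(h_a(X\otimes w_n))_{a,n}$ is.

**(F)** For all $a_0,\dots,a_n:X\to\mathbf 1$, the finite sum $\sum_{i\le n}w_ia_i$ exists.

The empty sum $0$ is absorbing, and zero terms can be inserted or removed. Sums are **positive** if the converse of the partition axiom also holds, that is, if hom-sets are Σ-monoids.

A **basis** of an object $A$ is a countable family of maps $b_i:\mathbf 1\to A$ and $b_i^*:A\to\mathbf 1$ such that $b_i^*b_k=\delta_{ik}$ and $\sum_i b_ib_i^*=\mathrm{id}_A$. The $b_i^*$ are then jointly monic. By (S), a tensor product of bases is a basis.

By (R1), the sum $\Delta=\sum_n w_n$ exists, and there are maps $p_n:D\to\mathbf 1$ with $p_nw_k=\delta_{nk}$. By (R2), the family $(w_np_n)_n$ is summable. Its sum fixes every $w_k$, so $(w_n,p_n)$ is a basis of $D$.

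Use (R1) to define $c_D$ and $\mu$ by $c_Dw_n=\sum_{a+b=n}w_a\otimes w_b$ and $\mu(D\otimes w_n)=w_np_n$. Then
$$(p_a\otimes p_b)c_D=p_{a+b},\qquad p_n\mu=p_n\otimes p_n,\qquad p_n\Delta=1 .$$
Testing against tensor products of the $p_n$ shows that $(D,c_D,p_0,\mu,\Delta)$ is a bimonoid. The same test shows, for every comonoid $C$, that
$$\varphi:C\to D\text{ is a comonoid morphism}\iff p_n\varphi=(p_1\varphi)^n\text{ for all }n\ge0. \tag{1}$$
In particular $\mu$, $\Delta$ and $w_0$ are comonoid morphisms.

A model is **standard** if $(D,(p_n))$ is a product of copies of $\mathbf 1$. Equivalently, $\sum_n w_na_n$ exists for every sequence $a_n:X\to\mathbf 1$. Thus (F) is automatic when $D$ is this product, and also when finite sums are total. The representably Σ-additive resource categories of [EW25] are standard models with positive sums.

### 2.3 The results

Following [EW25], an **analytic coalgebra** is a coalgebra structure $\partial:D\to{!D}$ for which $c_D,p_0,\mu,\Delta,w_0$ are coalgebra morphisms. Its induced comonoid is necessarily $(c_D,p_0)$. Given such a $\partial$, put
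$$j=p_1^!:D\to R,\qquad \varepsilon_n=jw_n,\qquad h_n=(t\otimes t)^!(R\otimes\varepsilon_n):R\to R .$$
For $F:R\to Y$, the map $Fh_n$ is the $n$-th Taylor term of $F$ at $0$. We call $\partial$ **homogeneous** if $h_n=\varepsilon_nt^n$ for all $n$. This says that the $n$-th Taylor term is a constant times $t^n$.

Let $\gamma_n=\sum_{i\le n}w_it^i:R\to D$. It is the polynomial curve $(1,t,\dots,t^n,0,\dots)$. Consider two conditions on the exponential.

**(T1)** There are maps $e_n:\mathbf 1\to R$ such that $(e_n,t^n)_{n\in\mathbb N}$ is a basis of $R$. They are then unique.

**(T2)** The maps $q_n=\gamma_n^!\,e_n:\mathbf 1\to{!D}$ are summable, with sum $\Delta^!$.

Condition (T1) says that functions of one variable have unique power series expansions. Condition (T2) is a single instance of Taylor's formula:
$$f(1,1,1,\dots)=\sum_n\,[t^n]\,f(1,t,\dots,t^n,0,\dots).$$

**Theorem A.** *In any model the following are equivalent.*

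1. *There is a homogeneous analytic coalgebra.*
2. *There is an analytic coalgebra, and the $t^n$ are jointly monic (the model is "finitary").*
3. *(T1) and (T2) hold.*

*In that case there is exactly one analytic coalgebra, and it is given by $\partial w_n=q_n$. The conditions hold whenever $!$ is free at every object.*

**Theorem B.** *In a standard model, conditions 1–3 are also equivalent to each of the following.*

4. *(T1) holds.*
5. *The map $\deg=\sum_n w_nt^n:{!\mathbf 1}\to D$ is invertible.*
6. *The exponential is free at $\mathbf 1$.*

*If sums are positive, they are also equivalent to:*

7. *The exponential is free at every retract of $D$.*

*When sums are positive and these conditions hold, every comonoid $C$ carried by a retract of $D$ is induced by a unique coalgebra structure. Every comonoid morphism from a coalgebra to $C$ is then a coalgebra morphism.*

For positive sums, the implication 2 ⇒ 5 is due to [EW25]. The last assertion applies to the comonoids $\mathbf 1^M$ of [EW26] for countable $M$.

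**Theorem C.** *The category of integrable cones is representably Σ-additive. It has a unique analytic coalgebra for each of its stable and analytic exponentials. If the arities include the real line, the stable exponential is not free.*

**Proposition D.** *The category of sets and relations has a resource comonad with infinitely many analytic coalgebras. None of them is homogeneous, and this comonad is not free at $\mathbf 1$.*

Non-representable sums are not treated here. I also do not settle whether (T2) can be omitted in non-standard models.

## 3. Proof of Theorem A

### 3.1 Necessity and uniqueness

Put $\tau_n=\sum_{i\le n}w_ip_i:D\to D$.

**Lemma 1.** *Every analytic coalgebra satisfies $\partial w_k=\tau_n^!\,w_k$ for $k\le n$.*

*Proof.* The idea is to write a series as its truncation plus $s$ times a remainder, and to compare the substitutions $s=t^{n+1}$ and $s=0$.

Define coalgebra endomorphisms of $D$ by $\psi_1=\mathrm{id}$ and $\psi_{l+1}=\mu(D\otimes\psi_l)c_D$. By induction, $p_b\psi_l=p_{lb}$. The maps
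$$\alpha=(D\otimes\psi_{n+1})c_D,\qquad\beta=D\otimes w_0$$
are coalgebra morphisms $D\to D\otimes D$. They satisfy
$$\alpha w_k=\sum_{a+(n+1)b=k}w_a\otimes w_b,\qquad \beta w_k=w_k\otimes w_0 .$$

Define $\Gamma:D\otimes D\to D$ by
$$\Gamma(w_a\otimes w_b)=\begin{cases}w_a& b=0,\ a\le n,\\ w_{a+n+1}& b=1,\\ 0&\text{otherwise.}\end{cases}$$
This double family is $(w_k)_k$ padded with zeros, so $\Gamma$ exists by (R1) and (R2).

Evaluating on each $w_k$ gives $\Gamma\alpha=\mathrm{id}$ and $\Gamma\beta=\tau_n$. Hence $\partial=\Gamma^!\alpha$ and $\tau_n^!=\Gamma^!\beta$. Finally, $\alpha w_k=\beta w_k$ for $k\le n$. ∎

Now let $\partial$ be any analytic coalgebra. We have $t^kj=p_1^k=p_k$, so $t^k\varepsilon_n=\delta_{kn}$. Since $\Delta$ is a coalgebra morphism, $\sum_n\varepsilon_n=j\Delta=1^!$. Therefore
$$\sum_nh_n=(t\otimes t)^!(R\otimes1^!)=t^!=\mathrm{id}_R,\qquad t^kh_n=\delta_{kn}t^n=t^k\varepsilon_nt^n .$$

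If the $t^k$ are jointly monic, the second equation shows that $\partial$ is homogeneous. If $\partial$ is homogeneous, the first equation gives (T1) with $e_n=\varepsilon_n$. Condition (T1) in turn makes the $t^k$ jointly monic. This proves 1 ⇔ 2, and shows that both imply (T1).

Suppose that (T1) holds and that $\partial$ is any analytic coalgebra. Joint monicity gives $\varepsilon_n=e_n$. Since $\tau_n=\gamma_nj$ and $j$ is a coalgebra morphism, Lemma 1 gives
$$\partial w_n=\tau_n^!w_n=\gamma_n^!\,jw_n=q_n .$$
The right side does not depend on $\partial$, which proves uniqueness. Moreover $\sum_nq_n=\partial\Delta=\Delta^!$, which is (T2). Thus 1 ⇒ 3.

### 3.2 Sufficiency

Assume (T1) and (T2). The following lemma turns the single identity (T2) into a general rule for promoting power series.

**Lemma 2.** *Let $P$ be a coalgebra, let $a:P\to\mathbf 1$, and let $y_k:\mathbf 1\to Y$ for $k\in\mathbb N$. Suppose that $f=\sum_ky_ka^k$ exists, and that $F_n=\sum_{k\le n}y_kt^k$ exists for every $n$. Then*
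$$f^!=\sum_n(F_n^!\,e_n)\,a^n .$$

*Proof.* By (R1), there is $H:P\otimes D\to Y$ with $H(P\otimes w_k)=y_ka^k$. Then
$$H(P\otimes\Delta)=f,\qquad H(P\otimes\gamma_n)=\sum_{k\le n}y_k(a^k\otimes t^k)=F_n\,(a\otimes t)^! .$$
Let $\Psi=(H(P\otimes\mathrm{der}))^!:P\otimes{!D}\to{!Y}$. Promoting the two equations gives
$$\Psi(P\otimes\Delta^!)=f^!,\qquad\Psi(P\otimes\gamma_n^!)=F_n^!\,(a\otimes t)^! .$$
By (T1), $(a\otimes t)^!=\sum_ke_k(a^k\otimes t^k)$, so $(a\otimes t)^!(P\otimes e_n)=e_na^n$. Now (T2) yields
$$f^!=\sum_n\Psi(P\otimes\gamma_n^!)(P\otimes e_n)=\sum_nF_n^!\,e_n\,a^n .\qquad∎$$

By (T2) and (R1), there is $\partial:D\to{!D}$ with $\partial w_n=q_n$. We check that it is an analytic coalgebra.

**Counit law.** We have $\mathrm{der}\,q_n=\gamma_ne_n=w_n$, so $\mathrm{der}\,\partial=\mathrm{id}$.

**Coassociativity.** For any $F:R\to Y$, apply Lemma 2 with $P=R$, $a=t$ and $y_k=Fe_k$. Composing the result with $e_n$ gives
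$$F^!e_n=\Big(\sum_{k\le n}(Fe_k)\,t^k\Big)^{!}e_n. \tag{2}$$
Taking $F=\gamma_N$ gives $\gamma_N^!e_n=q_n$ for $n\le N$. Taking $F=\gamma_N^!$ and $n=N$ then gives
$$\mathrm{dig}\,q_N=(\gamma_N^!)^!e_N=\Big(\sum_{k\le N}q_kt^k\Big)^{!}e_N=(\partial\gamma_N)^!e_N={!\partial}\,q_N .$$
So $\mathrm{dig}\,\partial={!\partial}\,\partial$, and $(D,\partial)$ is a coalgebra.

**The induced comonoid.** Call it $(c',u')$. Since $\gamma_n^!$ is a comonoid morphism,
$$c'w_n=(\gamma_n\otimes\gamma_n)c_Re_n,\qquad u'w_n=t^0e_n=\delta_{0n}.$$
The map $(p_a\otimes p_b)c'w_n$ equals $t^{a+b}e_n$ if $a,b\le n$, and equals $0$ otherwise. In both cases it is $\delta_{a+b,n}$. Hence $(c',u')=(c_D,p_0)$. In particular $c_D$ and $p_0$ are coalgebra morphisms.

**The remaining maps.** Let $\varphi:P\to D$ be a comonoid morphism from a coalgebra, and put $a=p_1\varphi$. By (1), $\varphi=\sum_kw_ka^k$. Lemma 2 with $y_k=w_k$ gives
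$$\varphi^!=\sum_nq_na^n=\partial\varphi .$$
So $\varphi$ is a coalgebra morphism. This applies to $\mu$, $\Delta$ and $w_0$.

Thus $\partial$ is analytic. Since (T1) makes the $t^n$ jointly monic, we have proved 3 ⇒ 2.

### 3.3 Free exponentials satisfy the criterion

The next lemma is the usual argument for Lafont categories [Ehr23, EW25], with the required instances of freeness made explicit.

**Lemma 3.** *Let $C$ be a comonoid, and suppose that $!$ is free at $C$ and at $!C$. Then $C$ is induced by a unique coalgebra structure. Every comonoid morphism from a coalgebra to $C$ is a coalgebra morphism.*

*Proof.* Such a structure must be the unique comonoid morphism $\partial_C:C\to{!C}$ with $\mathrm{der}\,\partial_C=\mathrm{id}$. The comonoid morphisms $\mathrm{dig}\,\partial_C$ and ${!\partial_C}\,\partial_C$ have the same dereliction $\partial_C$, so they agree. The induced comonoid is the given one because $\partial_C$ is a comonoid morphism.

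If $\varphi:P\to C$ is a comonoid morphism from a coalgebra, then $\partial_C\varphi$ and $\varphi^!$ are comonoid morphisms with dereliction $\varphi$. So they agree. ∎

Suppose that $!$ is free at every object. Lemma 3 gives an analytic coalgebra, and we show that it is homogeneous.

Let $D_n=\mathbf 1^{n+1}$ and $r=\langle p_0,\dots,p_n\rangle:D\to D_n$. By (F), the map $i=\sum_{k\le n}w_k\,\mathrm{pr}_k:D_n\to D$ exists. We have $ri=\mathrm{id}$ and $ir=\tau_n$.

Testing against $p_a\otimes p_b$ gives $(\tau_n\otimes\tau_n)c_D\,i=c_D\,i$. Hence $(r\otimes r)c_D\,i$ and $p_0i$ make $D_n$ a comonoid, and make $i$ a comonoid morphism.

Put $\sigma=\sum_{k\le n}w_k(t^k\otimes p_ki):R\otimes D_n\to D$. Since $p_ki=0$ for $k>n$, we have $p_k\sigma=(t\otimes p_1i)^k$ for every $k$. By (1), $\sigma$ is a comonoid morphism.

The comonoid morphisms $j\sigma$ and $(t\otimes t)^!(R\otimes ji)$ both have dereliction $t\otimes p_1i$, so they agree. Composing them with $R\otimes rw_n$ gives $\varepsilon_nt^n=h_n$. This completes the proof of Theorem A. ∎

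## 4. Proof of Theorem B

Assume that the model is standard. We use the following observation twice.

(∗) If $(b_n,b_n^*)_{n\in\mathbb N}$ is a basis of $A$ and $(b_n)$ is summable, then $\sum_nw_nb_n^*:A\to D$ is invertible. Its inverse is the map $w_n\mapsto b_n$ given by (R1).

**4 ⇔ 5.** Under (T1), we have $1^!=\sum_ne_nt^n1^!=\sum_ne_n$, so (∗) applies. Conversely, if $\deg$ is invertible, then $(\deg^{-1}w_n,\,t^n)$ is a basis of $R$.

**5 ⇔ 6.** Let $C$ be a comonoid and $a:C\to\mathbf 1$. By (1), the map $\sum_nw_na^n$ is the unique comonoid morphism $C\to D$ whose composite with $p_1$ is $a$. Thus $(D,p_1)$ is the cofree comonoid on $\mathbf 1$. The comparison morphism from $(R,t)$ is $\deg$. So $(R,t)$ is cofree exactly when $\deg$ is invertible.

The implication 3 ⇒ 4 is trivial. For its converse we repeat the substitution of Lemma 1, this time inside $R$.

**Lemma 4.** *Assume (T1). Let $P$ be a coalgebra, and let $a_i:P\to\mathbf 1$ and $k_i\in\mathbb N$ for $i\in\mathbb N$. Put*
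$$z=\sum_iw_i(a_i\otimes t^{k_i}),\qquad z_n=\sum_{i:\,k_i\le n}w_i(a_i\otimes t^{k_i}).$$
*Then $z^!(P\otimes e_n)=z_n^!(P\otimes e_n)$.*

*Proof.* Since $D$ is a product, we can define $\Gamma:P\otimes R\otimes R\to D$ by
$$p_i\Gamma=\begin{cases}a_i\otimes t^{k_i}\otimes t^0& k_i\le n,\\ a_i\otimes t^{k_i-n-1}\otimes t& k_i>n.\end{cases}$$
Consider the coalgebra morphisms $R\to R\otimes R$ given by $\alpha=(R\otimes(t^{n+1})^!)c_R$ and $\beta=R\otimes0^!$, where $0:\mathbf 1\to\mathbf 1$. They satisfy
$$(t^a\otimes t^b)\alpha=t^{a+(n+1)b},\qquad(t^a\otimes t^b)\beta=\delta_{b0}\,t^a .$$
It follows that $\Gamma(P\otimes\alpha)=z$ and $\Gamma(P\otimes\beta)=z_n$. Since the $t^a\otimes t^b$ are jointly monic, it also follows that $\alpha e_n=\beta e_n$. So both sides of the claim equal $\Gamma^!(P\otimes\alpha e_n)$. ∎

**4 ⇒ 3.** Lemma 4 with $P=\mathbf 1$, $a_i=1$ and $k_i=i$ gives $\deg^!e_n=q_n$. Since $\Delta=\deg\,1^!$, we obtain
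$$\Delta^!=\deg^!\,1^!=\sum_n\deg^!e_n=\sum_nq_n .$$
This is (T2).

Now assume that sums are positive. Clearly 7 ⇒ 6, since $\mathbf 1$ is a retract of $D$.

**4 ⇒ 7.** Let $x_i=p_i\,\mathrm{der}:{!D}\to\mathbf 1$. For a finitely supported $m:\mathbb N\to\mathbb N$, put
$$x^m=\prod_ix_i^{m_i},\qquad|m|=\sum_i(i+1)m_i .$$
We first show that the monomials $x^m$ are the coordinates of a basis of $!D$.

Apply Lemma 4 with $P={!D}$, $a_i=x_i$ and $k_i=i+1$. Since $z(P\otimes1^!)=\mathrm{der}$, we get
$$\mathrm{id}_{!D}=z^!(P\otimes1^!)=\sum_nz_n^!(P\otimes e_n). \tag{3}$$

The coalgebra $R^{\otimes n}$ is the $n$-th power of $R$ in $\mathcal L^!$. Let $t_0,\dots,t_{n-1}:R^{\otimes n}\to\mathbf 1$ be its projections followed by $t$. It has the tensor basis $(e_m,t^m)_{m\in\mathbb N^n}$, where $t^m=\prod_i t_i^{m_i}$.

Let $\iota_n=(\sum_{i<n}w_it_i)^!:R^{\otimes n}\to{!D}$. Let $\kappa:P\otimes R\to R^{\otimes n}$ be the coalgebra morphism with $t_i\kappa=x_i\otimes t^{i+1}$. Then
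$$z_n^!=\iota_n\kappa=\sum_{m\in\mathbb N^n}\iota_ne_m\,(x^m\otimes t^{|m|}).$$

Every $m$ with $|m|=n$ is supported in $\{0,\dots,n-1\}$. For such $m$, put $E_m=\iota_ne_m$. Equation (3) becomes
$$\mathrm{id}_{!D}=\sum_n\sum_{|m|=n}E_mx^m=\sum_mE_mx^m ,$$
where the last step uses positivity. The map $x^{m'}\iota_n$ equals $t^{m'}$ if $m'$ is supported in $\{0,\dots,n-1\}$, and equals $0$ otherwise. Hence $x^{m'}E_m=\delta_{m'm}$, and $(E_m,x^m)$ is a basis.

Composing with $\Delta^!$ shows that $(E_m)$ is summable. By (∗), the maps $x^m$ exhibit $!D$ as a countable power of $\mathbf 1$. In particular ${!D}\cong D$.

Let $C$ be a comonoid and $g:C\to D$. A comonoid morphism $\varphi:C\to{!D}$ with dereliction $g$ must satisfy
$$x^m\varphi=\prod_i(p_ig)^{m_i}\quad\text{for all }m.$$
These equations define a unique map $\varphi$, and its dereliction is $g$. It is a comonoid morphism because the $x^m\otimes x^{m'}$ are jointly monic. So $!$ is free at $D$.

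Let $X$ be a retract of $D$, with $s:X\to D$ and $\rho s=\mathrm{id}$. To lift $g:C\to X$, lift $sg$ and compose with $!\rho$. The lift is unique because $!s$ is a split monic comonoid morphism. This proves 7.

Finally, $!X$ is a retract of ${!D}\cong D$, so $!$ is free at $!X$ as well. Lemma 3 gives the last assertion of Theorem B. ∎

## 5. Integrable cones: proof of Theorem C

### 5.1 Facts used from Ehrhard and Geoffroy [EG]

**Cones.** A cone is a cancellative $\mathbb R_{\ge0}$-semimodule in which $x+y=0$ implies $x=0$. It is ordered by $x\le x+y$ and has a monotone norm. Every increasing sequence in its unit ball has a supremum, which lies in the unit ball. Addition and scalar multiplication preserve these suprema.

An integrable cone also has measurability tests, relative to a fixed small category of measurable spaces called *arities*. The tests of arity zero are linear, $\omega$-continuous functionals that separate points. Measurable paths have integrals against finite measures.

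**The linear category.** The morphisms of $\mathbf{ICones}$ are the linear, $\omega$-continuous maps of norm at most $1$ that preserve measurable paths and their integrals. This category is complete and symmetric monoidal closed, with unit $\mathbb R_{\ge0}$. The unit ball of $B\multimap C$ is $\mathbf{ICones}(B,C)$. Products consist of bounded families, with the supremum norm.

**The exponentials.** There are two resource comonads, $!_s$ and $!_a$. The assignment $g\mapsto(x\mapsto g(x^!))$ identifies morphisms ${!B}\to C$ with the following functions between the unit balls.

- For $!_s$, they are the *stable measurable* functions of [EPT]. These are $\omega$-continuous, preserve measurable paths, and have all iterated finite differences nonnegative.
- For $!_a$, they are the *analytic* functions $x\mapsto\sum_nf_n(x,\dots,x)$. Here each $f_n$ is symmetric, $n$-linear, continuous and measurable, and preserves integrals in each argument.

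Analytic functions are stable and measurable.

### 5.2 The sums

Call a countable family in a cone *summable* if all its finite partial sums lie in the unit ball. Its sum is their supremum. Continuity of addition and monotonicity of the norm give the partition axiom in both directions.

Apply this definition to $B\multimap C$. Composing or tensoring with a fixed morphism is induced by a morphism between internal homs, so it preserves sums. Together with the partition axiom, this gives (S) with positive sums.

The product $D=\mathbf 1^{\mathbb N}$ is the cone of bounded nonnegative sequences, and the $w_n$ are its unit vectors. A morphism $h:D\to E$ is determined by the summable sequence $(hw_n)$, by continuity. Conversely, let $(y_n)$ be summable in $E$. The maps $\sum_{n\le N}y_np_n$ form an increasing sequence in the unit ball of $D\multimap E$, and their supremum sends $w_n$ to $y_n$. Taking $E=X\multimap Y$ proves (R1).

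The vector $\Delta$ is the greatest element of the unit ball of $D$. Hence, for finitely many $h_a:D\to E$,
$$\Big\|\sum_ah_a\Big\|=\Big\|\sum_ah_a\Delta\Big\|=\Big\|\sum_{a}\sum_nh_aw_n\Big\| .$$
This proves (R2). So $\mathbf{ICones}$ is a standard model. As it is closed and has positive sums, it is representably Σ-additive in the sense of [EW25].

### 5.3 Functions of one variable

By Theorem B, we only need to study functions on $[0,1]$. The next lemma obtains their coefficients as limits of finite differences. Crubillé [Cru], following McMillan, used this method for a restricted class of cones. In one variable no restriction is needed.

**Lemma 5.** *Let $f$ be a stable function from $[0,1]$ to the unit ball of an integrable cone $E$. Then $f(\lambda)=\sum_n\lambda^ny_n$ for some summable sequence $(y_n)$.*

*Proof.* We use Bernstein's theorem [Fel, §VII.2]: a continuous real function on $[0,1]$ whose forward differences of all orders $n\ge0$ are nonnegative is a power series with nonnegative coefficients.

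Let $\ell$ be a test of arity zero. The function $\ell f$ is nondecreasing and midpoint convex, hence continuous on $[0,1)$. It is continuous at $1$ by $\omega$-continuity. Therefore $\ell f(\lambda)=\sum_na_n^\ell\lambda^n$ on $[0,1]$.

Work in the ordered vector space $E-E$. For $h>0$ with $nh\le1$, stability gives
$$d_n(h):=\sum_{k=0}^n(-1)^{n-k}\binom nkf(kh)\in E .$$
The forward difference operators satisfy $\nabla_{2h}=\nabla_h(2+\nabla_h)$. So for $2nh\le1$,
$$d_n(2h)=\sum_{k=0}^n\binom nk2^{n-k}d_{n+k}(h)\ \ge\ 2^nd_n(h).$$

Fix $n$, and let $k_0\ge 0$ be least with $2^{k_0}\ge n$. The elements $v_k=2^{kn}d_n(2^{-k})/n!$ of $E$ decrease for $k\ge k_0$. The sequence $v_{k_0}-v_k$ is increasing and bounded by $v_{k_0}$, so we may put
$$y_n=v_{k_0}-\sup_k\,(v_{k_0}-v_k)\in E .$$
Then $y_n\le v_k$ for all $k\ge k_0$, and $\ell(y_n)=\lim_k\ell(v_k)=a_n^\ell$.

For $K=2^k>N$, Newton's formula gives
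$$f(1)=\sum_{n=0}^K\binom Knd_n(1/K)\ \ge\ \sum_{n\le N}\binom Kn\frac{n!}{K^n}\,y_n\ \ge\ \Big(1-\frac NK\Big)^N\sum_{n\le N}y_n .$$
Taking norms and letting $K\to\infty$ shows that $\|\sum_{n\le N}y_n\|\le1$. So $(y_n)$ is summable. The elements $f(\lambda)$ and $\sum_n\lambda^ny_n$ agree on all tests, so they are equal. ∎

Let $!$ be either exponential. The function $\lambda\mapsto\lambda^!\in{!\mathbf 1}$ corresponds to $\mathrm{id}_{!\mathbf 1}$, so it is stable. Lemma 5 gives $\lambda^!=\sum_n\lambda^ne_n$ with $(e_n)$ summable.

Applying $t^k$ gives $\lambda^k=\sum_n\lambda^n\,t^k(e_n)$ for all $\lambda\in[0,1]$. Hence $t^ke_n=\delta_{kn}$.

Let $J:D\to{!\mathbf 1}$ send $w_n$ to $e_n$. Then $J\deg=\sum_ne_nt^n$ fixes every $\lambda^!$, so it is the identity. This is (T1). Theorems A and B give a unique analytic coalgebra.

### 5.4 The stable exponential is not free

Assume that $\mathbb R$ is an arity, and let $B$ be the integrable cone of finite measures on $\mathbb R$. Its measurable paths are the bounded kernels. We use the example, from [EG], of the atomic mass
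$$A(\nu)=\sum_{r\in\mathbb R}\nu(\{r\}).$$

The function $A$ is linear, $\omega$-continuous and of norm $1$, so it is stable. Let $I$ range over the half-open dyadic intervals of length $2^{-k}$. As $k$ grows, the union of those with $\nu(I)\ge1/N$ decreases to the set of atoms of mass at least $1/N$. Hence
$$A(\nu)=\lim_{N\to\infty}\lim_{k\to\infty}\sum_{I:\ \nu(I)\ge1/N}\nu(I),$$
and so $A$ preserves measurable paths.

The function $A$ is not analytic. Otherwise, comparing coefficients in $A(\lambda\nu)=\lambda A(\nu)$ would give $A=f_1$, so $A$ would preserve integrals. But $A$ equals $1$ on every Dirac measure, and equals $0$ on their integral over $[0,1]$, which is Lebesgue measure on $[0,1]$.

Suppose that $!_s$ were free at $B$. There would be a comonoid morphism $\kappa:{!_aB}\to{!_sB}$ commuting with dereliction. For $x$ in the unit ball, $\kappa\,x^{!_a}$ and $x^{!_s}$ are comonoid morphisms $\mathbf 1\to{!_sB}$ with dereliction $x$, so they would be equal. Precomposing with $\kappa$ would then make every stable measurable function on $B$ analytic. The function $A$ contradicts this. ∎

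## 6. Homogeneity cannot be dropped: proof of Proposition D

The category $\mathbf{Rel}$ is a standard model with a free exponential $!_f$ [EW25]. Let $\mathcal C$ be the category of pairs $(K,\varphi)$, where $K$ is a comonoid and $\varphi$ is a comonoid endomorphism. Its morphisms are the comonoid morphisms that commute with the endomorphisms. It is cartesian under $\otimes$, and the forgetful functor $\mathcal C\to\mathbf{Rel}$ is strong symmetric monoidal.

This functor has the right adjoint
$$X\mapsto\big({!_f}(X^{\mathbb N}),\ {!_f}(\mathrm{shift})\big),$$
where $X^{\mathbb N}$ is the categorical power. Indeed, a morphism from $(K,\varphi)$ to this object is a sequence $g_n:K\to X$ with $g_{n+1}=g_n\varphi$, and such a sequence is freely determined by $g_0$.

We therefore have a linear/non-linear adjunction [Ben, Mel]. It yields a resource comonad ${!X}={!_f}(X^{\mathbb N})$. The comparison functor $\mathcal C\to\mathbf{Rel}^!$ preserves $\otimes$, $\mathbf 1$ and underlying maps.

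For $k\ge1$, define $\psi_k:D\to D$ by $p_n\psi_k=p_{kn}$. By (1) it is a comonoid endomorphism. Testing against the $p_n$ gives
$$\psi_k\mu=\mu(\psi_k\otimes\psi_k),\qquad\psi_k\Delta=\Delta,\qquad\psi_kw_0=w_0 .$$
So $c_D,p_0,\mu,\Delta,w_0$ are all morphisms of $\mathcal C$ for the object $(D,\psi_k)$. The comparison functor turns this object into an analytic coalgebra $\partial_k$.

Composing $\partial_k$ with the dereliction of $!_f$, and then with the projection of index $1$, recovers $\psi_k$. Hence the $\partial_k$ are pairwise distinct. By the uniqueness statement of Theorem A, none of them is homogeneous. By Theorem B, $!$ is not free at $\mathbf 1$. ∎
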